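\documentclass[12pt]{article}
\usepackage{amsmath, amsfonts, amsthm, amssymb, a4wide, url}

\newcommand{\RR}{\mathbb R}
\newcommand{\EE}{\mathbb E}
\newcommand{\cov}{{\rm Cov}}
\newcommand{\Int}{{\rm Int}}
\newcommand{\Id}{{\rm Id}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Translations and Mahler volumes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Klartag's theorem that a local minimizer $K \subseteq \RR^n$ of the Mahler volume
satisfies $\cov(K^{\circ}) \geq (n+2)^{-2} \cdot \cov(K)^{-1}$. This is the step that leads from the sharp
slicing inequality to Mahler's inequality. Translating $K$ and then translating its polar multiplies the Mahler
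volume by a product of two explicit averages, and the theorem is read off from the binomial series.
\end{abstract}

\section{Introduction}

This note concerns the second moments of a convex body at which the Mahler volume has a local minimum.
All convex bodies below are compact, convex subsets of $\RR^n$ with the origin in their interior.
The polar and the {\it Mahler volume} of such a body $K$ are
$$ K^{\circ} = \{ y \in \RR^n \, ; \, \langle x,y \rangle \leq 1 \text{ for all } x \in K \}
\qquad \text{and} \qquad s(K) = Vol_n(K) \cdot Vol_n(K^{\circ}). $$
Recall that $K^{\circ}$ is again a convex body, whose polar is $K$. Let $\Delta^n$ be an $n$-dimensional simplex with barycenter
at the origin. The non-symmetric Mahler conjecture is the inequality
\begin{equation}
s(K) \geq s(\Delta^n) = \frac{(n+1)^{n+1}}{(n!)^2}. \label{eq_mahler}
\end{equation}
Mahler \cite{Ma} settled the planar case, and Bourgain and Milman \cite{BM} obtained (\ref{eq_mahler}) up to a factor $c^n$, with $c > 0$ universal.
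For further history see the survey by Fradelizi, Meyer and Zvavitch \cite{FMZ}.

\smallskip
Write $\cov(K)$ for the covariance matrix of a random vector distributed uniformly in $K$. It is positive-definite, and it
determines the isotropic constant $L_K > 0$ through
\begin{equation}
\det \cov(K) = L_K^{2n} \cdot Vol_n(K)^2. \label{eq_iso}
\end{equation}
We call $K$ a {\it local minimizer} if $s(T) \geq s(K)$ for every convex body $T$ that is close enough to $K$ in the Hausdorff metric.
Our aim is a simple proof of the following result of Klartag \cite[Theorem 1.1]{K}:

\begin{theorem} Every local minimizer $K \subseteq \RR^n$ of the Mahler volume satisfies the matrix inequality
\begin{equation}
\cov(K^{\circ}) \geq (n+2)^{-2} \cdot \cov(K)^{-1}, \label{eq_cov}
\end{equation}
as well as
\begin{equation}
L_K \cdot L_{K^{\circ}} \cdot s(K)^{1/n} \geq \frac{1}{n+2}. \label{eq_det}
\end{equation}
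If the minimum at $K$ is global, then $\max \{ L_K, L_{K^{\circ}} \} \geq L_{\Delta^n}$.
\label{thm_main}
\end{theorem}

Bourgain's slicing problem, solved by Klartag and Lehec \cite{KL}, asked for a bound on $L_K$ that is independent of $K$ and $n$.
Its sharp form is the inequality
\begin{equation}
L_K \leq L_{\Delta^n} = \frac{(n!)^{1/n}}{(n+1)^{(n+1)/(2n)} \cdot \sqrt{n+2}}. \label{eq_slicing}
\end{equation}
The two classical values in (\ref{eq_mahler}) and (\ref{eq_slicing}) are related by
\begin{equation}
L_{\Delta^n}^2 \cdot s(\Delta^n)^{1/n} = \frac{1}{n+2}. \label{eq_simplex}
\end{equation}
Much of the interest in Theorem \ref{thm_main} comes from the next consequence, also from \cite{K}.

\begin{corollary} If (\ref{eq_slicing}) holds for all convex bodies in $\RR^n$, then so does (\ref{eq_mahler}).
\label{cor_main}
\end{corollary}

Indeed, it is well known that $s$ has a global minimizer $K$, by John's theorem and the Blaschke selection theorem.
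For this body, (\ref{eq_det}), (\ref{eq_slicing}) and (\ref{eq_simplex}) give $s(K) \geq s(\Delta^n)$.
Proofs of (\ref{eq_mahler}) and of (\ref{eq_slicing}) in all dimensions appear in recent preprints by OpenAI \cite{O1, O2}, the second of which
quotes Corollary \ref{cor_main} in order to recover (\ref{eq_mahler}). We use neither preprint.

\smallskip
Two earlier proofs of Theorem \ref{thm_main} are known to us. Klartag \cite{K} introduced the idea of varying $K$ among its projective images.
He works with the cone over $K$ and its dual, their logarithmic Laplace transforms, and the Legendre transform.
A much shorter proof, and the one closest to ours, is due to Balacheff, Solanes and Tzanev \cite{BST}. They perturb $K$ by two translations,
one of the body and one of its polar. Starting from Santal\'o's first variation formula \cite{Sa}, they differentiate the barycenter of a moving polar body in polar coordinates,
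compute the mixed derivatives separately, assemble a $2n \times 2n$ Hessian, and pass to a Schur complement.

\smallskip
We keep the perturbation from \cite{BST}, with the roles of $K$ and $K^{\circ}$ exchanged, and replace all of these steps by one exact formula.
If $X$ and $Y$ are distributed uniformly in $K$ and $K^{\circ}$ respectively, then the body
$K_{a,b} = ((K - a)^{\circ} - b)^{\circ}$ satisfies
\begin{equation}
\frac{s(K_{a,b})}{s(K)} = \EE \left[ (1 - \langle a, Y \rangle)^{-(n+1)} \right] \cdot \EE \left[ (1 - \langle b, X - a \rangle)^{-(n+1)} \right].
\label{eq_product}
\end{equation}
Both averages are taken over the unperturbed bodies. The argument is still of second order, but the only function that we need to expand is $(1-z)^{-(n+1)}$.

\smallskip
Formula (\ref{eq_product}) has precedents. After a change of parameters it is equivalent to the expression for the Mahler volume in terms of Laplace transforms
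in \cite[Proposition 2.2]{K}, and Fradelizi and Mar\'in Sola \cite{FM} use an analogous product for log-concave functions.
What we add is the observation that (\ref{eq_product}) is a classical change of variables applied twice, and that Theorem \ref{thm_main} is immediate from it.

\smallskip
Formula (\ref{eq_product}) is proven in Section \ref{sec_formula} and Theorem \ref{thm_main} in Section \ref{sec_proof}. No result from the papers above is used in these proofs.
We write $\Int(K)$ for the interior of $K$, $\Id$ for the identity matrix and $a^*$ for the transpose of a column vector $a$.
For symmetric matrices, $A \geq B$ means that $A - B$ is positive semi-definite.

\section{Mahler volumes through two translations}
\label{sec_formula}

In this section we evaluate $s(K_{a,b})$. The following lemma is classical, see e.g. \cite[Section 1.1]{FMZ}, and we include its proof.

\begin{lemma} Let $T \subseteq \RR^n$ be a convex body and let $a \in \Int(T)$. Then $(T - a)^{\circ}$ is the image of $T^{\circ}$ under
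the map $F(y) = y / (1 - \langle a, y \rangle)$, and
$$ Vol_n \left( (T - a)^{\circ} \right) = \int_{T^{\circ}} (1 - \langle a, y \rangle)^{-(n+1)} \, dy. $$
\label{lem_polar}
\end{lemma}

\begin{proof} The map $F$ is a diffeomorphism from $\{ y \, ; \, \langle a, y \rangle < 1 \}$ onto $\{ z \, ; \, \langle a, z \rangle > -1 \}$, with inverse $z \mapsto z / (1 + \langle a, z \rangle)$.
These two sets contain $T^{\circ}$ and $(T - a)^{\circ}$ respectively, because $a$ and $0$ are interior points of $T$. For $y$ in the first set, the inequality
$\langle x - a, F(y) \rangle \leq 1$ is equivalent to $\langle x, y \rangle \leq 1$. Hence $F(T^{\circ}) = (T-a)^{\circ}$. The Jacobian of $F$ is
$$ \det \left( \frac{\Id + F(y) a^*}{1 - \langle a, y \rangle} \right) = \frac{1 + \langle a, F(y) \rangle}{(1 - \langle a, y \rangle)^{n}}
= (1 - \langle a, y \rangle)^{-(n+1)}, $$
which gives the volume.
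\end{proof}

\begin{proposition} Let $K \subseteq \RR^n$ be a convex body. For all sufficiently small $a, b \in \RR^n$, the set
$K_{a,b} = ((K - a)^{\circ} - b)^{\circ}$ is a convex body that satisfies (\ref{eq_product}). Moreover, $K_{a,b} \rightarrow K$ in the Hausdorff metric as $a, b \rightarrow 0$.
\label{prop_product}
\end{proposition}

\begin{proof} Set $T = (K - a)^{\circ}$, so that $T^{\circ} = K - a$. For small $a$ and $b$ we have $a \in \Int(K)$ and
$\max_{x \in K} \langle b, x - a \rangle < 1$, that is, $b \in \Int(T)$. Thus $K_{a,b} = (T - b)^{\circ}$ is a convex body, and its polar is a translate of $T$.
Applying Lemma \ref{lem_polar} to the pairs $(K,a)$ and $(T,b)$,
$$ s(K_{a,b}) = Vol_n(T) \cdot Vol_n \left( (T - b)^{\circ} \right)
= \int_{K^{\circ}} \frac{dy}{(1 - \langle a, y \rangle)^{n+1}} \cdot \int_{K} \frac{dx}{(1 - \langle b, x - a \rangle)^{n+1}}. $$
Dividing by $s(K)$ gives (\ref{eq_product}). The lemma also shows that $K_{a,b}$ is the image of $K$ under
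$x \mapsto (x - a) / (1 - \langle b, x - a \rangle)$, and this map tends to the identity uniformly on $K$.
\end{proof}

\section{Second moments of a local minimizer}
\label{sec_proof}

It remains to insert into (\ref{eq_product}) the binomial expansion
\begin{equation}
(1 - z)^{-(n+1)} = 1 + (n+1) \left( z + \frac{n+2}{2} z^2 \right) + O(|z|^3). \label{eq_binomial}
\end{equation}
Since $X$ and $Y$ are bounded, we may take expectations of the error terms.

\begin{proof}[Proof of Theorem \ref{thm_main}] Fix $u, v \in \RR^n$ and take $a = tu$ and $b = tv$. By Proposition \ref{prop_product} and local minimality,
for all real $t$ close to zero,
\begin{equation}
\EE \left[ (1 - t \langle u, Y \rangle)^{-(n+1)} \right] \cdot \EE \left[ (1 - t \langle v, X \rangle + t^2 \langle u, v \rangle)^{-(n+1)} \right] \geq 1.
\label{eq_min}
\end{equation}
By (\ref{eq_binomial}), the coefficient of $t$ on the left is $(n+1) (\langle u, \EE Y \rangle + \langle v, \EE X \rangle)$.
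It must vanish for all $u$ and $v$, so $\EE X = \EE Y = 0$. Neither factor then has a linear term, and the left-hand side of (\ref{eq_min}) equals
$$ 1 + (n+1) t^2 \left( \frac{n+2}{2} \, \EE \langle u, Y \rangle^2 + \frac{n+2}{2} \, \EE \langle v, X \rangle^2 - \langle u, v \rangle \right) + O(|t|^3). $$
Therefore
$$ (n+2) \langle \cov(K^{\circ}) u, u \rangle + (n+2) \langle \cov(K) v, v \rangle \geq 2 \langle u, v \rangle. $$
Choose $v = (n+2)^{-1} \cov(K)^{-1} u$. The second summand becomes $\langle u, v \rangle$, and we are left with
$$ (n+2) \langle \cov(K^{\circ}) u, u \rangle \geq \langle u, v \rangle = (n+2)^{-1} \langle \cov(K)^{-1} u, u \rangle. $$
As $u$ is arbitrary, this is (\ref{eq_cov}).

\smallskip
The determinant is monotone on positive-definite matrices. Hence (\ref{eq_iso}) and (\ref{eq_cov}) give
$$ \left( L_K \cdot L_{K^{\circ}} \cdot s(K)^{1/n} \right)^{2n} = \det \cov(K) \cdot \det \cov(K^{\circ}) \geq (n+2)^{-2n}, $$
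which is (\ref{eq_det}). Finally, a global minimizer has $s(K) \leq s(\Delta^n)$, so (\ref{eq_det}) and (\ref{eq_simplex}) yield
$L_K \cdot L_{K^{\circ}} \geq L_{\Delta^n}^2$. One of the two factors is thus at least $L_{\Delta^n}$.
\end{proof}

\begin{remark}{\rm Relation (\ref{eq_simplex}) can be checked without the values in (\ref{eq_mahler}) and (\ref{eq_slicing}). By linear invariance we may take
$\Delta^n$ to have vertices $v_0, \ldots, v_n$ with $\langle v_i, v_j \rangle = (n+1) \delta_{ij} - 1$. Then $(\Delta^n)^{\circ} = -\Delta^n$, while $\sum_i v_i = 0$ and
$\sum_i v_i v_i^* = (n+1) \Id$. The barycentric coordinates of a uniform random point of $\Delta^n$ satisfy $\EE \lambda_i \lambda_j = (1 + \delta_{ij}) / [(n+1)(n+2)]$.
Hence $\cov(\Delta^n) = \Id / (n+2)$, and (\ref{eq_simplex}) follows from (\ref{eq_iso}). This also shows that the simplex, which is a local minimizer by Kim and Reisner \cite{KR},
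gives equality in (\ref{eq_cov}) and (\ref{eq_det}).}
\end{remark}

\end{document}
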